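\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\cla}{{\cal A}}
\newcommand{\clb}{{\cal B}}
\newcommand{\cld}{{\cal D}}
\newcommand{\clh}{{\cal H}}
\newcommand{\clk}{{\cal K}}
\newcommand{\cll}{{\cal L}}
\newcommand{\clm}{{\cal M}}
\newcommand{\clv}{{\cal V}}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}
\newcommand{\lgl}{\langle}
\newcommand{\rgl}{\rangle}
\newcommand{\pf}{\noindent{\it Proof :-}\\}
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}
\begin{center}
{\Large\bf A Short Construction of Evans-Hudson Flows\\[1ex]
for Symmetric Covariant Semigroups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Goswami and Sinha obtained an Evans-Hudson dilation for trace-symmetric
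quantum dynamical semigroups with unbounded generators which are
covariant under a Lie group. We give a short proof of their theorem. The
spectral subspaces of the Nelson Laplacian split the underlying
Hudson-Parthasarathy equation into equations with bounded coefficients,
so no theory of unbounded equations and no growth estimates are needed.
The flow can be taken to be unitarily implemented, and several of the
original hypotheses can be dropped.
\end{abstract}
{\bf AMS Subject Classification} : 81S25, 46L53

\section{Introduction}

A quantum dynamical semigroup (q.d.s.) with bounded generator on a von
Neumann algebra is the vacuum expectation of an Evans-Hudson (E-H) flow,
that is, of a family of $\ast$-homomorphisms solving a quantum stochastic
differential equation in Fock space (\cite{GS}). In \cite[Theorem
5.8]{GS2}, Goswami and Sinha extended this to unbounded generators, for
semigroups which are symmetric for a semifinite trace and commute with the
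action of a Lie group $G$. Their flow is $j_t(x)=V_t(x\ot 1)V_t^*$, where
the contractions $V_t$ come from the theory of Hudson-Parthasarathy (H-P)
equations with unbounded coefficients (\cite{MoS}). They prove that $j_t$
is multiplicative and preserves the algebra by iterating the unbounded
structure maps. This requires Sobolev estimates for all the iterates, and
dense sets of vectors whose derivatives grow at most exponentially.

Our proof of their theorem (Theorem \ref{main} below) rests on three
observations. First, the coefficients of the H-P equation commute with the
representation of $G$, hence with its Laplacian. The equation is therefore
an orthogonal sum of equations with {\it bounded} coefficients. Secondly,
if infinitely many copies of the trivial bimodule are added to the tangent
bimodule, then $V_t$ becomes unitary and multiplicativity is automatic.
Thirdly, by induction on $n$, the $n$-particle matrix elements of $j_t$,
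taken modulo the algebra, solve the Kolmogorov equation of the given
semigroup with initial value zero. So the algebra is preserved. The
unbounded structure maps are never iterated. To cover the non-unitary
$V_t$ of \cite{GS2} as well, we add a Gronwall argument, again with
bounded coefficients.

Besides standard operator algebra and semigroup theory, we use only
Nelson's description of smooth vectors and the quantum stochastic calculus
with bounded coefficients. No result of \cite{GS2} is used. The growth
hypotheses {\bf A4}, {\bf A5} and the factor hypothesis ${\bf A7}'$ of
that paper are not needed, and the invariance of the algebra, proved there
for finite traces, holds in general. We keep the crossed product
hypothesis {\bf A6}. The separate question of H-P dilation without
{\bf A6} (\cite[Section 4]{GS2}) is not treated here.

Several ingredients are borrowed. The tangent bimodule is due to Sauvageot
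(\cite{Sav}, \cite{CiS}), and the idea of getting the coefficients by
comparing its left and right module structures comes from \cite{GS},
\cite{CGS} and \cite{GS2}. Lemma \ref{absorb} combines Fell's absorption
principle with the Eilenberg swindle. Induction on the particle number is
the device behind Mohari's uniqueness theorem (\cite{Moh}), and our
Gronwall argument is a variant of the usual proof for bounded structure
maps (\cite{Ev}, \cite{GS}). Among other approaches to unbounded flows,
\cite{FaS}, \cite[Chapter 8]{SG} and \cite{BW} control the iterates of the
structure maps by growth or smoothness conditions, while \cite{DGS}
derives multiplicativity from an $L^1$-estimate assumed on the flow.

\section{Preliminaries}

Throughout, $\tau$ is a faithful, lower semicontinuous, densely defined
semifinite trace on a separable $C^*$-algebra $\cla$. We put $h=L^2(\tau)$
and $\clm=\cla''\subseteq\clb(h)$, and keep the letter $\tau$ for the
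normal extension of the trace. The commutant $\clm'$ consists of the right
multiplications. Inner products are linear on the right.

A second countable Lie group $G$ acts on $\cla$, with norm-continuous
orbits, by $\tau$-preserving automorphisms $\al_g$. These extend to
unitaries $u_g$ of $h$, and $\al_g(x)=u_gxu_g^*$ extends the action to
$\clm$. The representation $u$ is weakly, hence strongly, continuous,
because $\tau(y^*\al_g(x))$ is continuous in $g$ for $x\in\cla\cap h$ and
$y\in\cla\cap L^1(\tau)$. Let $\cla_\infty$, $\clm_\infty$, $h_\infty$
consist of the elements whose orbits are $C^\infty$ in the respective
norms, and put
$$\cld=\cla_\infty\cap h_\infty .$$
The formula $u_g(x\xi)=\al_g(x)u_g\xi$ gives
$\cla_\infty h_\infty\subseteq h_\infty$, so $\cld$ is a $\ast$-algebra.
It contains $\int\varphi(g)\al_g(x)dg$ for $\varphi\in C_c^\infty(G)$ and
$x\in\cla\cap h$, so it is dense in $\cla$ and in $h$.

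{\it An operator and its ampliations are denoted by the same letter.} In
particular, $G$ acts on $h\ot\clh$ by $u_g=u_g\ot 1$, for any Hilbert
space $\clh$. For an operator $Y$ on $h\ot\clh$ and $a,b\in\clh$, the
slice $Y^a_b$ is the operator on $h$ with
$\lgl\xi,Y^a_b\eta\rgl=\lgl\xi\ot a,Y(\eta\ot b)\rgl$.

Let $d_1,\dots,d_N$ be the self-adjoint generators of $u$ along a basis of
the Lie algebra. We use the following theorem of Nelson (\cite{Nel}; see
also \cite[Chapter 10]{Sch}). The operator $1+\sum d_i^2$ on $h_\infty$
has a self-adjoint closure $\Delta\geq 1$, one has
$h_\infty=\bigcap_m{\rm Dom}(\Delta^m)$, and the norms $\|\Delta^m\xi\|$
define the usual Fr\'echet topology of $h_\infty$. The same holds on
$h\ot\clh$, with $\Delta$ ampliated. We put
$$P_n=1_{[0,n]}(\Delta),\qquad n=0,1,2,\dots$$
Then $P_0=0$, $P_n\uparrow 1$ and $P_nh\subseteq h_\infty$.

A continuous linear map $X:(h\ot\clh)_\infty\to(h\ot\clh')_\infty$ is
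called {\bf smooth}. Equivalently, for every $m$ there is a $p$ such that
$\Delta^mX\Delta^{-p}$ is bounded. Products and ampliations of smooth
operators are smooth, and so are the elements of $\cla_\infty$. A closable
operator $B:(h\ot\clh)_\infty\to h\ot\clh'$ is called {\bf covariant} if
$Bu_g=u_gB$ for all $g$.

\begin{lmma}\label{cov}
A covariant operator has the form $B=B_0\Delta^m$, where $B_0$ is bounded
and commutes with all bounded Borel functions of $\Delta$. In particular,
$B$ and $B^*$ are smooth and covariant, commute with every $P_n$, and are
bounded on its range.
\end{lmma}
\pf
A unitary commuting with $u(G)$ preserves $h_\infty$ and commutes with
the $d_i$. Hence $\Delta$ is affiliated with $u(G)''$. The closure of the
graph of $B$ is invariant under $u(G)$, hence under $u(G)''$. So $B$
commutes with the bounded Borel functions of $\Delta$, all of which
preserve smooth vectors. The closed graph theorem for Fr\'echet spaces
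gives $\|B\xi\|\leq C\|\Delta^m\xi\|$ for some $C$ and $m$. Take $B_0$ to
be the closure of $B\Delta^{-m}$. Then $B^*=B_0^*\Delta^m$ on smooth
vectors, and the last assertion follows.
\qed

Next we recall the calculus of \cite{HP}, in the coordinate-free form of
\cite{Lin}. Let $k$ be a Hilbert space, $\hat k=\mathbb C\oplus k$, and
let $Q$ be the projection of $\hat k$ onto $k$. Let $\Gamma$ be the
symmetric Fock space over $L^2(\mathbb R_+,k)$, with exponential vectors
$e(f)$. For $\psi=\xi\ot e(f)$ we write
$$\hat f(s)=1\oplus f(s),\qquad \hat\psi_s=\xi\ot\hat f(s)\ot e(f).$$
For an adapted process $H_s$ on $h\ot\hat k\ot\Gamma$, the symbol
$\int_0^tH_s\,d\Lambda_s$ denotes the sum of the time, annihilation,
creation and conservation integrals of its four blocks. It is defined on
$\psi$ when $s\mapsto H_s\hat\psi_s$ is locally square integrable. If
$I_t=I_0+\int_0^tH_s\,d\Lambda_s$, with $I_0$ an operator on $h$, then
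\begin{align}
\lgl\psi',I_t\psi\rgl&=\lgl\psi',I_0\psi\rgl
 +\int_0^t\lgl\hat\psi'_s,H_s\hat\psi_s\rgl\,ds,\label{ff}\\
\|I_t\psi\|^2&=\|I_0\psi\|^2+\int_0^t\Big(2\,{\rm Re}\,
 \lgl I_s\hat\psi_s,H_s\hat\psi_s\rgl+\|QH_s\hat\psi_s\|^2\Big)ds,
 \label{ito}\\
\sup_{s\leq t}\|(I_s-I_0)\psi\|^2&\leq
 C_{f,t}\int_0^t\|H_s\hat\psi_s\|^2ds.\label{est}
\end{align}
The only existence theorem we need is the classical one below (\cite{HP};
in this generality, \cite{LW} and \cite{Lin}).

\begin{ppsn}\label{bdd}
Let $\clh$ be a Hilbert space and let $F\in\clb(\clh\ot\hat k)$ satisfy
$F+F^*+F^*QF\leq 0$. Then $V_t=1+\int_0^tV_sF\,d\Lambda_s$ has a unique
contraction-valued solution. Both $V_t$ and $V_t^*$ are strongly
continuous, $V_t^*=1+\int_0^tF^*V_s^*\,d\Lambda_s$, and
$$V_tXV_t^*=X+\int_0^tV_s(FX+XF^*+FQXF^*)V_s^*\,d\Lambda_s
\qquad(X\in\clb(\clh)).$$
If $F+F^*+F^*QF=F+F^*+FQF^*=0$, then $V_t$ is unitary.
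\end{ppsn}

\section{The semigroup and the structure of its generator}

Let $T_t$ be a $\tau$-symmetric q.d.s.\ on $\cla$, with generator $\cll$.
As usual (\cite{CiS}), it extends to a normal symmetric q.d.s.\ on $\clm$,
and to a self-adjoint contraction semigroup on $h$, with generator
$\cll_2$. We suppose that $T_t(1)=1$, so that $\tau\circ T_t=\tau$ by
symmetry. Let $\lambda$ be the left regular representation of $G$. Our
standing hypotheses, labelled as in \cite{GS2}, are the following.

\medskip\noindent
({\bf A1}) $T_t\al_g=\al_gT_t$ for all $t$ and $g$.\\
({\bf A2}) $\cla_\infty\subseteq{\rm Dom}(\cll)$.\\
({\bf A3}) $h_\infty\subseteq{\rm Dom}(\cll_2)$.\\
({\bf A6}) The assignment $x\ot1\mapsto x$, $u_g\ot\lambda_g\mapsto u_g$
extends to an isomorphism of the crossed product
$\{\clm\ot1,\ u_g\ot\lambda_g\}''\subseteq\clb(h\ot L^2(G))$ onto
$\{\clm,u_g\}''\subseteq\clb(h)$.

\medskip\noindent
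One more hypothesis occurs only in the last clause of the main theorem.

\medskip\noindent
({\bf A7}) $\tau$ is finite and $\clm_\infty=\cla_\infty$.

\medskip
By {\bf A1}, $T_t$ preserves the dense subspace $\cld$, which is therefore
a core for $\cll_2$. For $x\in\cld$ the quotient $(T_tx-x)/t$ converges
both in $\cla$ and in $h$, so $\cll x=\cll_2x\in\cla\cap h$. For
$x,y\in\cld$ put
$$\gamma(x,y)=\cll(x^*y)-\cll(x)^*y-x^*\cll(y).$$

\begin{lmma}\label{trace}
For $x,y\in\cld$, both $\cll(x^*y)$ and $\gamma(x,y)$ lie in $L^1(\tau)$.
Their traces are $0$ and $-2\lgl x,\cll y\rgl$ respectively.
\end{lmma}
\pf
By polarization we may take $y=x$. The element $\gamma(x,x)$ is the norm
limit, as $t\to0$, of the positive elements
$t^{-1}(T_t(x^*x)-T_t(x)^*T_t(x))$. Their traces
$t^{-1}(\|x\|_2^2-\|T_tx\|_2^2)$ stay bounded. By lower semicontinuity
$\gamma(x,x)$ is integrable, and hence so is $w=\cll(x^*x)$. Now take
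traces in $T_t(x^*x)-x^*x=\int_0^tT_s(w)\,ds$, applying monotone
convergence to the positive and negative parts of $w$. This gives
$0=t\,\tau(w)$, and both values follow.
\qed

\begin{lmma}\label{bimod}
There are a Hilbert space $\clk$ with commuting normal unital left and
right actions of $\clm$, a strongly continuous unitary representation $v$
of $G$ on $\clk$ with $v_g(x\zeta y)=\al_g(x)(v_g\zeta)\al_g(y)$, and a
derivation $R:\cld\to\clk$ with $v_gR=Ru_g$, such that for
$x,y,z\in\cld$,
\begin{align}
\lgl Rx,Ry\rgl&=-2\lgl x,\cll y\rgl,\label{r1}\\
\|(Rx)y\|^2&=\lgl y,\gamma(x,x)y\rgl,\label{r2}\\
\lgl Ry,xRz\rgl&=\lgl y,\cll(x)z\rgl-\lgl\cll y,xz\rgl
 -\lgl y,x\cll z\rgl.\label{r3}
\end{align}
\end{lmma}
\pf
Let $\cld_1=\cld+\mathbb C1$, with $\cll(1)=0$. Make
$\cld_1\ot_{\rm alg}\cld_1$ a bimodule by $x(a\ot b)y=xa\ot by$, and put
$$Rx=x\ot1-1\ot x,\qquad [a\ot b,\,c\ot d]=b^*\cll(a^*c)d.$$
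Since $R(xy)=(Rx)y+xRy$, the span $\Omega$ of the elements $(Rx)b$, with
$x\in\cld$ and $b\in\cld_1$, is a sub-bimodule. Any
$\zeta=\sum a_i\ot b_i$ in $\Omega$ has $\sum a_ib_i=0$, and therefore
$$[x\zeta,x\zeta]=\lim_{t\to0}t^{-1}\sum_{i,j}b_i^*T_t(a_i^*x^*xa_j)b_j
\qquad(x\in\cld_1).$$
Complete positivity gives $0\leq[x\zeta,x\zeta]\leq\|x\|^2[\zeta,\zeta]$.
Also $[(Rx)b,(Ry)d]=b^*\gamma(x,y)d$ is integrable. So
$\lgl\zeta,\zeta'\rgl=\tau([\zeta,\zeta'])$ is a semi-inner product on
$\Omega$, and (\ref{r1}), (\ref{r2}) hold. Let $\clk$ be the separated
completion. Both actions of $\cld$ are contractive and respect adjoints,
so they extend to $\cla$. By definition,
$$[Ry,xRz]=\cll(y^*xz)-\cll(y^*x)z-y^*\cll(xz)+y^*\cll(x)z,$$
and (\ref{r3}) follows from Lemma \ref{trace} and the symmetry of $\cll$.

We turn to normality. A representation of $\cla$ has a largest closed
invariant subspace on which it extends to a normal unital representation
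of $\clm$. This subspace is invariant under the commutant of the
representation. By uniqueness of the GNS construction, it contains every
$\zeta$ whose vector functional extends to a normal positive functional of
norm $\|\zeta\|^2$. Now for $x,y\in\cld$ and $\zeta\in\Omega$,
$$\lgl\zeta,\zeta x\rgl=\tau([\zeta,\zeta]x),\qquad
\lgl Ry,xRy\rgl=\tau(\gamma(y^*,y^*)x),$$
the second formula being (\ref{r3}) combined with symmetry. These are
normal positive functionals of $x$, with norms $\|\zeta\|^2$ and
$-2\lgl y^*,\cll y^*\rgl=\|Ry\|^2$. Since the actions commute and the
vectors $(Ry)b$ are total, the subspace in question is all of $\clk$ for
both actions.

Finally, $\al_g\ot\al_g$ preserves the inner product by {\bf A1}, and so
defines $v_g$. By (\ref{r1}),
$\|v_gRx-Rx\|^2=-2\lgl(u_g-1)x,(u_g-1)\cll x\rgl$. Together with
$v_g((Rx)b)=(v_gRx)\al_g(b)$, this gives strong continuity.
\qed

The next lemma is the only place where {\bf A6} is used.

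\begin{lmma}\label{absorb}
There are a Hilbert space $k$ and unitaries
$$\Sigma_l,\ \Sigma_r:\ \clk\oplus(h\ot k)\to h\ot k$$
which intertwine $v_g\oplus u_g$ with $u_g$, such that $\Sigma_l$
intertwines the left actions of $\clm$ and $\Sigma_r$ the right actions.
\end{lmma}
\pf
By a module we mean a Hilbert space with a normal unital left action of
$\clm$ and a strongly continuous unitary representation of $G$
implementing $\al$. Write $\clh\prec\clh'$ if the module $\clh$ embeds
isometrically in a multiple of the module $\clh'$. This relation is
transitive. Let $\clh^\lambda$ be the module $\clh\ot L^2(G)$, on which
$\clm$ acts through the first factor and $G$ acts diagonally.

Every normal unital representation of a von Neumann algebra embeds in a
multiple of any faithful normal one (\cite[Theorem IV.5.5]{Tak}). Hence
{\bf A6} gives $h\prec h^\lambda\prec h$. We claim that
$$\clk\prec\clk^\lambda\prec h^\lambda .$$

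For the first relation, take a module isometry $Z:h\to h\ot E$, where
$E=L^2(G)\ot\ell$ for some Hilbert space $\ell$. Let $Z_i\in\clb(h)$ be
its components in an orthonormal basis $(\epsilon_i)$ of $E$. That $Z$ is
a module isometry means that
$$Z_i\in\clm',\qquad\sum_iZ_i^*Z_i=1,\qquad
u_g^*Z_iu_g=\sum_j\lgl\epsilon_i,\lambda_g\epsilon_j\rgl Z_j .$$
The right action on $\clk$ is a normal unital representation $\rho$ of
$\clm'$. It commutes with the left action, and
$\rho(u_g^*bu_g)=v_g^*\rho(b)v_g$. Applying $\rho$ to the relations above,
we see that the $\rho(Z_i)$ are the components of a module isometry
$\clk\to\clk\ot E$.

For the second relation, take an isometry $C:\clk\to h\ot\ell'$
intertwining the left actions. The map
$$(\tilde C\varphi)(g)=u_gCv_g^*\varphi(g)$$
is an isometry of $L^2(G,\clk)$ into $L^2(G,h\ot\ell')$. It intertwines
the left actions, since
$u_gCv_g^*x=u_g\al_g^{-1}(x)Cv_g^*=xu_gCv_g^*$. It also intertwines
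$v_s\ot\lambda_s$ with $u_s\ot\lambda_s$, since
$u_gCv_g^*v_s=u_su_{s^{-1}g}Cv_{s^{-1}g}^*$. This proves the claim.

Thus $\clk\prec h$, say $\clk\oplus\clk'\cong h\ot k_1$, where $k_1$ may
be enlarged at will. With $k=k_1\ot\ell^2(\mathbb N)$ we obtain $\Sigma_l$
from
$$\clk\oplus(h\ot k)\cong\clk\oplus(\clk\oplus\clk')^{\oplus\infty}
\cong(\clk\oplus\clk')^{\oplus\infty}\cong h\ot k.$$

The conjugation $\xi\mapsto\xi^*$ of $h$ commutes with $u_g$ and exchanges
$\clm$ with $\clm'$, and complex conjugation on $L^2(G)$ commutes with
$\lambda_g$. So {\bf A6} holds for $\clm'$ too. The same argument, with
$\clm$ and $\clm'$ exchanged and $k_1$ large enough for both, gives
$\Sigma_r$.
\qed

\begin{rmrk}\rm
In \cite{GS2} the corresponding step is to extend a covariant normal
representation normally to the crossed product. For noncompact $G$ this is
not automatic, as $\clm=\mathbb C$ with the trivial representation shows.
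The relation $\clk\prec h^\lambda$ supplies the extension under {\bf A6}.
\end{rmrk}

Let $W$ be a covariant partial isometry of $h\ot k$, and let
$S:h_\infty\to h\ot k$ be covariant. For a smooth operator $X$ on $h$ we
put $\pi(X)=WXW^*$ and
$$\Theta(X)=\begin{pmatrix}
S^*\pi(X)S-\frac12S^*SX-\frac12XS^*S&\ \ XS^*-S^*\pi(X)\\[.5ex]
SX-\pi(X)S&\pi(X)-X\end{pmatrix}.$$
By Lemma \ref{cov}, this is a smooth operator on $h\ot\hat k$.

\begin{dfn}\label{triple}
We call $(k,W,S)$ a {\bf structure triple} if\\
(a) $\pi$ is multiplicative on $\clm$;\\
(b) for $x\in\cld$, $\Theta(x)$ extends to an element of
$\clm\bar\ot\clb(\hat k)$ whose upper left entry is $\cll(x)$.
\end{dfn}
These are the properties (i)--(iv) of the data
$(k_0,\tilde\Sigma,\tilde S)$ in \cite[Theorem 5.2]{GS2}, from which the
flow of that paper is built.

\begin{thm}\label{structure}
There is a structure triple in which $W$ is unitary.
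\end{thm}
\pf
By (\ref{r1}), $\|Rx\|=\|(-2\cll_2)^{1/2}x\|$ on the core $\cld$ of
$\cll_2$. So $R$ is closable, and by {\bf A3} its closure, still written
$R$, is defined on $h_\infty$. The relations (\ref{r1}) and $v_gR=Ru_g$
persist there, with $\cll_2$ in place of $\cll$. Put
$$W=\Sigma_r\Sigma_l^*,\qquad S=\Sigma_rR|_{h_\infty}.$$
Both are covariant, $W$ is unitary, and $S^*S=-2\cll_2$ on $h_\infty$. For
$x\in\clm$, the operator $\pi(x)$ is the left action of $x$ on
$\clk\oplus(h\ot k)$, transported by $\Sigma_r$. It therefore commutes
with $\clm'$, that is, it lies in $\clm\bar\ot\clb(k)$.

Let $x\in\cld$. The operators $\Theta(x)$ and $\Theta(x^*)$ are formally
adjoint, so the entries of $\Theta(x)$ are closable. Hence an entry which
agrees with a bounded operator on a dense subspace does so on all smooth
vectors. By (\ref{r3}), the upper left entry agrees with $\cll(x)$ on
$\cld$. For $y\in\cld$ we have
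$$(Sx-\pi(x)S)y=\Sigma_r(R(xy)-xRy)=\Sigma_r((Rx)y).$$
This map is bounded by (\ref{r2}), and it commutes with right
multiplication by $\cld$, hence with $\clm'$. The upper right entry of
$\Theta(x)$ is a restriction of the adjoint of the lower left entry of
$\Theta(x^*)$. This proves (b), and (a) is clear.
\qed

\section{The H-P equation}

From now on $(k,W,S)$ is any structure triple, and
$$F=\begin{pmatrix}-\frac12S^*S&-S^*W\\ S&W-1\end{pmatrix}.$$
Stochastic equations are understood on the vectors $\psi=\xi\ot e(f)$ with
$\xi\in h_\infty$ and $f\in L^2(\mathbb R_+,k)$.

\begin{thm}\label{hp}
The equation
\begin{equation}\label{V}
V_t=1+\int_0^tV_sF\,d\Lambda_s
\end{equation}
has a unique contraction-valued solution. It is covariant, and it is
unitary if $W$ is unitary. For every smooth operator $X$ on $h$,
\begin{align}
XV_t^*&=X+\int_0^tXF^*V_s^*\,d\Lambda_s,\label{adj}\\
V_tXV_t^*&=X+\int_0^tV_s\Theta(X)V_s^*\,d\Lambda_s.\label{flow}
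\end{align}
\end{thm}
\pf
Matrix multiplication gives
$$F+F^*+F^*QF=0\oplus(W^*W-1)\leq0,\qquad FX+XF^*+FQXF^*=\Theta(X),$$
and $\Theta(1)=0$ if $W$ is unitary. By Lemma \ref{cov}, $F$ commutes with
$P_n$ and $FP_n$ is bounded. So Proposition \ref{bdd} applies on each of
the mutually orthogonal initial spaces $(P_n-P_{n-1})h$. Let $V_t$ be the
direct sum of the solutions. It is a contraction commuting with every
$P_n$, it is unitary if $W$ is, and $V_t$, $V_t^*$ are strongly
continuous. Equation (\ref{V}) holds on $P_n\psi$. Since
$V_sFP_n\hat\psi_s=P_nV_sF\hat\psi_s$, the estimate (\ref{est}) lets us
pass to the limit $n\to\infty$.

If $V'$ is another contraction-valued solution, then by (\ref{ff}) the
bounded function $Y_t=((V'_t-V_t)P_n)^{e(f)}_{e(f')}$ satisfies, weakly,
$$Y_t=\int_0^tY_s\,(FP_n)^{\hat f(s)}_{\hat f'(s)}\,ds .$$
Gronwall's inequality gives $Y_t=0$, so $V'=V$. Taking $V'_t=u_gV_tu_g^*$,
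we see that $V_t$ is covariant. Thus $V_t$ and $V_t^*$ commute with
$\Delta$.

Now apply Proposition \ref{bdd} on $P_nh$ to the bounded operator
$P_nXP_n$. This gives (\ref{adj}) and (\ref{flow}) with every term, and
the integrand $H_s$, multiplied on both sides by $P_n$. In either equation
there is a $p$ such that $H_s\Delta^{-p}$ is uniformly bounded and
strongly continuous in $s$. Hence
$$P_nH_sP_n\hat\psi_s=P_n(H_s\Delta^{-p})P_n\Delta^p\hat\psi_s
\longrightarrow H_s\hat\psi_s,$$
with domination by a multiple of $\|\hat f(s)\|$. The terms outside the
integrals converge in the same way, and (\ref{est}) completes the proof.
\qed

\section{The E-H dilation}

We need one elementary uniqueness statement for the semigroup itself.

\begin{lmma}\label{kolm}
Let $(\varphi_t)_{t\geq0}$ be a bounded, pointwise continuous family of
normal functionals on $\clm$ such that
$\varphi_t(x)=\varphi_0(x)+\int_0^t\varphi_s(\cll x)\,ds$ for all
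$x\in\cld$. Then $\varphi_t=\varphi_0\circ T_t$.
\end{lmma}
\pf
For $x\in\cld$, the path $s\mapsto T_{t-s}x$ stays in $\cld$ and is
differentiable in norm. So $s\mapsto\varphi_s(T_{t-s}x)$ has derivative
$\varphi_s(\cll T_{t-s}x)-\varphi_s(\cll T_{t-s}x)=0$. This proves the
identity on $\cld$, and normality extends it to $\clm$.
\qed

For $X$ a bounded or smooth operator on $h$, put
$$j_t(X)=V_tXV_t^*,\qquad J_t(X\ot e(f))\xi=j_t(X)(\xi\ot e(f)).$$
If $X$ is smooth, so is $J_t(X\ot e(f)):h_\infty\to(h\ot\Gamma)_\infty$.
In the map-valued notation of \cite{GS} and \cite{GS2}, equation
(\ref{flow}) reads
\begin{equation}\label{map}
dJ_t=J_t\circ(a_\delta+a^\dagger_\delta+\Lambda_\sigma+{\cal I}_\cll)(dt),
\qquad J_0={\rm id},
\end{equation}
the four integrators corresponding to the four entries of $\Theta$. The
process $J$ is called {\bf regular} if, given $t$ and $f$, there are a
Hilbert space $\clh$ and smooth operators $r_1,r_2$ such that
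$$\sup_{s\leq t}\|J_s(X\ot e(f))\xi\|\leq\|r_1(X\ot1_\clh)r_2\xi\|$$
for all smooth $X$ and all $\xi\in h_\infty$.

\begin{thm}\label{main}
Assume {\bf A1}, {\bf A2}, {\bf A3} and {\bf A6}. Then structure triples
exist, and $W$ may be chosen unitary. For every structure triple the
following hold.\\
(i) $J$ is regular and satisfies (\ref{map}) on all smooth operators.\\
(ii) $j_t:\clm\to\clb(h\ot\Gamma)$ is a normal $\ast$-homomorphism, unital
if $W$ is unitary. It is covariant and dilates $T_t$:
$$j_t(\al_g(x))=u_gj_t(x)u_g^*,\qquad j_t(x)^{e(0)}_{e(0)}=T_t(x)
\qquad(x\in\clm).$$
(iii) $j_t(\clm)\subseteq\clm\bar\ot\clb(\Gamma)$, and each map
$x\mapsto j_t(x)^{e(f)}_{e(f')}$ sends $\clm_\infty$ into itself. In
particular, under {\bf A7} it sends $\cla_\infty$ into itself.
\end{thm}
\pf
The existence statement is Theorem \ref{structure}. The equation and the
covariance come from Theorem \ref{hp}. By its definition, $j_t$ is normal
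and preserves adjoints. Three points remain.

\medskip\noindent{\it Regularity.}
Let $\psi=\xi\ot e(f)$. Since $V_s$ is a contraction, (\ref{adj}) and
(\ref{est}) give
$$\sup_{s\leq t}\|j_s(X)\psi\|^2\leq2\|X\psi\|^2
+2C_{f,t}\int_0^t\|XF^*V_s^*\hat\psi_s\|^2ds=\|(X\ot1_\clh)r_2\xi\|^2,$$
where $\clh=\Gamma\oplus L^2([0,t],\hat k\ot\Gamma)$ and
$$r_2\xi=\sqrt2\,\psi\ \oplus\
\big(\sqrt{2C_{f,t}}\;F^*V_s^*\hat\psi_s\big)_{s\leq t}.$$
The operator $r_2$ is smooth, because $F^*$ is smooth and $V_s^*$ commutes
with $\Delta$. Take $r_1=1$.

\medskip\noindent{\it Dilation and invariance of $\clm$.}
Fix $f,f'$. For $z\in\mathbb C$ and $x\in\clm$, expand
$$j_t(x)^{e(\bar zf)}_{e(zf')}=\sum_{n\geq0}z^n\kappa_{n,t}(x),\qquad
\kappa_{n,t}(x)=\sum_{p+q=n}\frac{1}{\sqrt{p!\,q!}}\;
j_t(x)^{f^{\ot p}}_{f'^{\ot q}} .$$
The maps $\kappa_{n,t}:\clm\to\clb(h)$ are normal and pointwise
ultraweakly continuous in $t$, and
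$\sum_n|z|^n\sup_t\|\kappa_{n,t}\|<\infty$. For $x\in\cld$, Definition
\ref{triple}(b) shows that
$$\Theta(x)^{1\oplus\bar zf(s)}_{1\oplus zf'(s)}
=\cll(x)+z\,y_1(s)+z^2y_2(s),$$
where $y_1(s),y_2(s)\in\clm$ have locally integrable norms. Apply
(\ref{ff}) to (\ref{flow}) and compare the coefficients of $z^n$. With
$\kappa_{-1,s}=\kappa_{-2,s}=0$, we get the ultraweak identity
$$\kappa_{n,t}(x)=\kappa_{n,0}(x)+\int_0^t\Big(\kappa_{n,s}(\cll x)
+\kappa_{n-1,s}(y_1(s))+\kappa_{n-2,s}(y_2(s))\Big)ds .$$

Let $\omega$ be a normal functional on $\clb(h)$. For $n=0$, Lemma
\ref{kolm} applies to $\omega\circ\kappa_{0,t}$. Since $\omega$ is
arbitrary, $\kappa_{0,t}=T_t$, which is the dilation property.

Next suppose that $\kappa_{m,s}(\clm)\subseteq\clm$ for all $m<n$ and all
$s$, and let $\omega$ vanish on $\clm$. Then $\omega$ kills the last two
terms of the integrand. It also kills $\kappa_{n,0}(x)$, which is a scalar
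multiple of $x$. Lemma \ref{kolm} gives $\omega\circ\kappa_{n,t}=0$, and
so $\kappa_{n,t}(\clm)\subseteq\clm$.

By induction, $j_t(x)^{e(f)}_{e(f')}\in\clm$ for all $x\in\clm$ and all
$f,f'$. Hence $j_t(x)$ commutes with $\clm'$, that is,
$j_t(x)\in\clm\bar\ot\clb(\Gamma)$. The map
$x\mapsto j_t(x)^{e(f)}_{e(f')}$ is bounded and commutes with $\al_g$, so
it preserves $\clm_\infty$. This proves (iii).

\medskip\noindent{\it Multiplicativity.}
If $W$ is unitary, so is $V_t$, and the proof is complete. What follows is
needed only for triples with non-unitary $W$.

Fix $P=P_n$, and let $\clv\subseteq\clb(Ph)$ be the ultraweak closure of
$P\clm P$. On $\clb(Ph)$ the map $\Theta$ is normal and completely
bounded; let $c$ be its completely bounded norm. Since
$\Theta(PxP)=P\Theta(x)P$ for $x\in\cld$, Definition \ref{triple}(b) shows
that all slices of $\Theta(X)$ lie in $\clv$ when $X\in\clv$.

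By Definition \ref{triple}(a), $Wx^*(1-W^*W)xW^*=0$ for $x\in\clm$, so
$(1-W^*W)xW^*=0$. As $W$ commutes with $P$, the same holds with
$X\in\clv$ in place of $x$. Therefore $\pi(X^*X)=\pi(X)^*\pi(X)$, and
multiplying out the matrices gives
\begin{equation}\label{str}
\Theta(X^*X)=\Theta(X)^*X+X^*\Theta(X)+\Theta(X)^*Q\Theta(X)
\qquad(X\in\clv).
\end{equation}

Fix $\psi=\xi\ot e(f)$ with $\xi\in Ph$. Since $V_t$ is a contraction, the
form
$$q_t(X,Y)=\lgl\psi,(j_t(X^*Y)-j_t(X)^*j_t(Y))\psi\rgl$$
is positive semidefinite. Let $(\epsilon_l)$ be an orthonormal basis of
$k$. By (\ref{flow}), we may compute $\lgl\psi,j_t(X^*X)\psi\rgl$ from
(\ref{ff}) and (\ref{str}), and $\|j_t(X)\psi\|^2$ from (\ref{ito}).
Subtracting, we find for $X\in\clv$ that
$$q_t(X,X)=\int_0^t\Big(2\,{\rm Re}\,
q_s\big(X,\Theta(X)^{\hat f(s)}_{\hat f(s)}\big)
+\sum_lq_s\big(\Theta(X)^{\epsilon_l}_{\hat f(s)},
\Theta(X)^{\epsilon_l}_{\hat f(s)}\big)\Big)ds .$$
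Let $m(t)$ be the supremum of $\sum_iq_t(X_i,X_i)$ over all finite
families in $\clv$ with $\sum_iX_i^*X_i\leq1$. It is lower semicontinuous
and at most $\|\psi\|^2$. For such a family, the columns
$$\big(\Theta(X_i)^{\hat f(s)}_{\hat f(s)}\big)_i\quad\mbox{and}\quad
\big(\Theta(X_i)^{\epsilon_l}_{\hat f(s)}\big)_{i,l}$$
have entries in $\clv$, and norms at most $c\|\hat f(s)\|^2$ and
$c\|\hat f(s)\|$ respectively. The Cauchy-Schwarz inequality now gives
$$m(t)\leq(2c+c^2)\int_0^t\|\hat f(s)\|^2m(s)\,ds,$$
so $m=0$ by Gronwall's inequality.

Thus for $X\in\clv$ the positive operator $j_t(X^*X)-j_t(X)^*j_t(X)$ on
$Ph\ot\Gamma$ vanishes on a total set, and is zero. Take $X=P_nxP_n$ with
$x\in\clm$, and pass to the strong limit as $n\to\infty$. We obtain
$j_t(x^*x)=j_t(x)^*j_t(x)$, and polarization finishes the proof.
\qed

\section{An example}

Let ${\cal C}$ be a separable unital $C^*$-algebra with a faithful tracial
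state. Give $\cla=C_0(G)\ot{\cal C}$ the product of left Haar measure with
this state, and let $G$ act by left translation. The unitary
$(U\varphi)(s,g)=\varphi(s,sg)$ of $h\ot L^2(G)$ commutes with $\clm\ot1$
and carries $u_g\ot\lambda_g$ to $u_g\ot1$. So {\bf A6} holds; for
${\cal C}=\mathbb C$, compare \cite[Theorem 6.1]{GS2}.

By Theorem \ref{main}, every conservative symmetric q.d.s.\ on $\cla$
satisfying {\bf A1}--{\bf A3} has a unital, unitarily implemented E-H
dilation with values in $\clm\bar\ot\clb(\Gamma)$. Suppose that $G$ is
noncompact and ${\cal C}''$ is not a type I factor. Then the trace is
infinite and $\{\clm,u_g\}''=\clb(L^2(G))\bar\ot{\cal C}''$ is not a type
I factor, so neither of the alternatives {\bf A7}, ${\bf A7}'$ of
\cite{GS2} holds.

\begin{thebibliography}{99}
\bibitem{BW} A. C. R. Belton and S. J. Wills, \emph{An algebraic
construction of quantum flows with unbounded generators}, Ann.\ Inst.\
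H.\ Poincar\'e Probab.\ Statist.\ {\bf 51} (2015), 349--375.

\bibitem{CGS} P. S. Chakraborty, D. Goswami and K. B. Sinha, \emph{A
covariant quantum stochastic dilation theory}, in Stochastics in Finite
and Infinite Dimensions, Birkh\"auser (2001), 89--99.

\bibitem{CiS} F. Cipriani and J.-L. Sauvageot, \emph{Derivations as square
roots of Dirichlet forms}, J.\ Funct.\ Anal.\ {\bf 201} (2003), 78--120.

\bibitem{DGS} B. Das, D. Goswami and K. B. Sinha, \emph{A homomorphism
theorem and a Trotter product formula for quantum stochastic flows with
unbounded coefficients}, Commun.\ Math.\ Phys.\ {\bf 330} (2014),
435--467.

\bibitem{Ev} M. P. Evans, \emph{Existence of quantum diffusions}, Probab.\
Th.\ Rel.\ Fields {\bf 81} (1989), 473--483.

\bibitem{FaS} F. Fagnola and K. B. Sinha, \emph{Quantum flows with
unbounded structure maps and finite degrees of freedom}, J.\ London Math.\
Soc.\ (2) {\bf 48} (1993), 537--551.

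\bibitem{GS} D. Goswami and K. B. Sinha, \emph{Hilbert modules and
stochastic dilation of a quantum dynamical semigroup on a von Neumann
algebra}, Commun.\ Math.\ Phys.\ {\bf 205} (1999), 377--403.

\bibitem{GS2} D. Goswami and K. B. Sinha, \emph{Stochastic dilation of
symmetric completely positive semigroups}, arXiv:math-ph/0201005 (2002).

\bibitem{HP} R. L. Hudson and K. R. Parthasarathy, \emph{Quantum Ito's
formula and stochastic evolutions}, Commun.\ Math.\ Phys.\ {\bf 93}
(1984), 301--323.

\bibitem{Lin} J. M. Lindsay, \emph{Quantum stochastic analysis -- an
introduction}, in Quantum Independent Increment Processes I, Lecture Notes
in Math.\ {\bf 1865}, Springer (2005), 181--271.

\bibitem{LW} J. M. Lindsay and S. J. Wills, \emph{Existence, positivity
and contractivity for quantum stochastic flows with infinite dimensional
noise}, Probab.\ Th.\ Rel.\ Fields {\bf 116} (2000), 505--543.

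\bibitem{Moh} A. Mohari, \emph{Quantum stochastic differential equations
with unbounded coefficients and dilations of Feller's minimal solution},
Sankhy\=a Ser.\ A {\bf 53} (1991), 255--287.

\bibitem{MoS} A. Mohari and K. B. Sinha, \emph{Stochastic dilation of
minimal quantum dynamical semigroup}, Proc.\ Indian Acad.\ Sci.\ (Math.\
Sci.) {\bf 102} (1992), 159--173.

\bibitem{Nel} E. Nelson, \emph{Analytic vectors}, Ann.\ of Math.\ (2)
{\bf 70} (1959), 572--615.

\bibitem{Sav} J.-L. Sauvageot, \emph{Tangent bimodule and locality for
dissipative operators on $C^*$-algebras}, in Quantum Probability and
Applications IV, Lecture Notes in Math.\ {\bf 1396}, Springer (1989),
322--338.

\bibitem{Sch} K. Schm\"udgen, \emph{Unbounded Operator Algebras and
Representation Theory}, Birkh\"auser (1990).

\bibitem{SG} K. B. Sinha and D. Goswami, \emph{Quantum Stochastic
Processes and Noncommutative Geometry}, Cambridge Tracts in Math.\
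{\bf 169}, Cambridge University Press (2007).

\bibitem{Tak} M. Takesaki, \emph{Theory of Operator Algebras I}, Springer
(1979).
\end{thebibliography}
\end{document}
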